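\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thmbfs}{Theorem (Bourdon, Feldman, Shapiro)}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{quest}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Pn}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{$n$-supercyclic operators need not be cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $2$-supercyclic operator on a Hilbert space which is not cyclic although its adjoint has no eigenvalue. This answers a question going back to Feldman and to Bourdon, Feldman and Shapiro. The example is extremal: we prove that, whatever $n$ is, an $n$-supercyclic operator whose adjoint has no eigenvalue has multiplicity at most two, and that it is cyclic if its spectrum is thin. Our method also gives an invertible $2$-supercyclic operator whose inverse is not $n$-supercyclic for any $n$.
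\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $X$ is a non-zero separable complex Banach space and $T$ is a bounded operator on $X$, with Banach space adjoint $T^*$. For $x\in X$ we write $[x]=\{p(T)x:p\in\C[z]\}$. For $F\subset X$ we write $\langle F\rangle$ for the smallest closed $T$-invariant subspace containing $F$.

\begin{defi}
A set $F$ \emph{generates} $X$ if $\langle F\rangle=X$. The \emph{multiplicity} $\mu(T)$ is the least cardinality of a generating set, and $T$ is \emph{cyclic} if $\mu(T)=1$.
\end{defi}

Hilden and Wallen \cite{HW} considered operators for which a line has a dense orbit, and called them supercyclic. Feldman \cite{F} replaced the line by a subspace of any finite dimension.

\begin{defi}
Let $n\geq1$. The operator $T$ is \emph{$n$-supercyclic} if $X$ has a subspace $L$ of dimension $n$ such that $\bigcup_{k\geq0}T^kL$ is dense in $X$.
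\end{defi}

We refer to \cite{BM} for the background. The following result of \cite{BFS} is the only fact on these operators that we shall use.

\begin{thmbfs}
If $T$ is $n$-supercyclic, then $T^*$ has at most $n$ linearly independent eigenvectors. If moreover $X$ is finite dimensional, then $\dim X\leq n$.
\end{thmbfs}

A supercyclic operator is cyclic, and an $n$-supercyclic operator satisfies $\mu(T)\leq n$. Equality may hold for a simple reason. If $S$ is an operator such that the direct sum of $n$ copies of $S$ has a dense orbit, then $\mathrm{Id}_{\C^n}\oplus S$ is $n$-supercyclic \cite[Theorem 3.1]{E}, and its adjoint has an eigenspace of dimension $n$. Since the first papers on the subject \cite{F,BFS}, it has been asked whether eigenvalues are the only obstruction to cyclicity.

\begin{quest}
If $T$ is $n$-supercyclic and $T^*$ has no eigenvalue, is $T$ cyclic?
\end{quest}

The answer is positive for bilateral weighted shifts on $\ell^2(\mathbb Z)$, since Bayart and Matheron \cite{BM06} proved that these are supercyclic as soon as they are $n$-supercyclic. It is also positive when finitely many lines of $L$ already have a dense orbit, by a theorem of Peris \cite{P}. The sets for which a dense orbit forces a single vector to have a dense orbit were studied by Charpentier and Ernst \cite{CE}. To our knowledge the general question has remained open, and no bound better than $\mu(T)\leq n$ was available. Our main result is that the answer is negative.

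\begin{theo}\label{thA}
On the separable infinite dimensional Hilbert space, there is a $2$-supercyclic operator $T$ which is not cyclic and such that $T^*$ has no eigenvalue. Moreover, there are vectors $e_1,e_2$ such that the union of the orbits of the vectors $e_1+\frac1le_2$, $l\geq1$, is dense.
\end{theo}

One might expect larger values of $n$ to allow larger multiplicities. They do not: the eigenvalues of the adjoint determine the multiplicity up to one unit.

\begin{theo}\label{thB}
Let $T$ be $n$-supercyclic. Set $d=\max_{\lambda\in\C}\dim\ker(T^*-\lambda)$ and $r=\max(d,1)$.
\begin{enumerate}[(i)]
\item We have $r\leq\mu(T)\leq r+1$. In particular, $\mu(T)\leq2$ if $T^*$ has no eigenvalue.
\item If the unbounded component of $\C\setminus\sigma(T)$ is dense in $\C$, then $\mu(T)=r$.
\end{enumerate}
\end{theo}

It follows that the answer to the question depends on the space. It is negative on $L^p[0,1]$ for $1<p<\infty$, and positive on every hereditarily indecomposable space (Corollaries \ref{corLp} and \ref{corHI}).

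Birkhoff's Transitivity Theorem implies that the inverse of an invertible supercyclic operator is supercyclic. The method of Theorem \ref{thA} shows that this property also breaks down at $n=2$.

\begin{theo}\label{thC}
On the separable infinite dimensional Hilbert space, there is an invertible $2$-supercyclic operator whose inverse is not $n$-supercyclic for any $n\geq1$.
\end{theo}

We borrow two ideas from Ernst's study \cite{E} of strongly $n$-supercyclic operators, a class introduced by Shkarin \cite{S}. The first is to regard subspaces as points of a Grassmannian and to pass to limits there; it gives Theorem \ref{thB}. The second is to build an operator by declaring that a sparse sequence of iterates of a vector is close to prescribed targets. This device is due to De la Rosa and Read \cite{DR} and to Bayart and Matheron \cite{BM07}, and our way of defining the norm is close to that of \cite{DR}.

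In those works the starting vector is fixed, and the unwanted dynamical property is excluded by continuous bilinear forms. Such forms cannot help here (Remark \ref{remform}). We let the starting vector move in a plane, and we replace the forms by disjointness conditions on compact families of holomorphic functions.

\section{Preliminaries and locally cyclic sets}

In this section and the next, $T$ is $n$-supercyclic, $L$ is an $n$-dimensional subspace with dense orbit, and $d,r$ are as in Theorem \ref{thB}. We first isolate the part of $X$ which is seen by the eigenvectors of $T^*$.

\begin{lem}\label{lemX0}
There is a closed invariant subspace $X_0$ of finite codimension such that:
\begin{enumerate}[(i)]
\item $X_0\subset\overline{p(T)X}$ for every non-zero polynomial $p$;
\item if no eigenvector of $T^*$ annihilates all of $x_1,\ldots,x_m$, then $X=X_0+[x_1]+\cdots+[x_m]$.
\end{enumerate}
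\end{lem}

\begin{proof}
For $p\neq0$ set $X_p=\overline{p(T)X}$. The images of the spaces $T^jL$, $j<\deg p$, span a dense subspace of $X/X_p$, so this quotient is finite dimensional. The image of $L$ has a dense orbit in it, hence $\dim X/X_p\leq n$ by the theorem of Bourdon, Feldman and Shapiro.

Choose $q\neq0$ for which this dimension is maximal, and let $X_0=X_q$. For every $p\neq0$ we have $X_{pq}\subset X_p\cap X_q$, and maximality gives $X_{pq}=X_q$. This proves (i).

The sum in (ii) is invariant, and it is closed because it contains $X_0$. Its annihilator is a finite dimensional $T^*$-invariant subspace which contains no eigenvector. It is therefore zero.
\end{proof}

\begin{rem}\label{remgen}
Let $E_1,\ldots,E_s$ be subspaces of $X^*$ of dimension at most $m$. The $m$-tuples which are not annihilated by any non-zero element of $E_1\cup\cdots\cup E_s$ form a dense open subset of $X^m$, since each $E_i$ imposes that a matrix has full rank. As $T^*$ has finitely many eigenvalues, the hypothesis of Lemma \ref{lemX0}(ii) holds on a dense open subset of $X^m$ whenever $m\geq r$.
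\end{rem}

The next notion is a weak form of cyclicity which behaves well under limits.

\begin{defi}
A set $F\subset X$ is \emph{locally cyclic} if, for every finite set $F_0\subset F$ and every $\epsi>0$, there is $x\in X$ such that $\dist(u,[x])<\epsi$ for all $u\in F_0$.
\end{defi}

\begin{lem}\label{lemloc}
\begin{enumerate}[(i)]
\item The vector $x$ in this definition may be chosen in $L$.
\item If $F$ is locally cyclic, so is $\langle F\rangle$.
\item If the sets $Y_l$ are locally cyclic and $\dist(u,Y_l)\to0$ for every $u\in F$, then $F$ is locally cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
For given $F_0$ and $\epsi$, the suitable vectors $x$ form an open set. If it is non-empty, it contains some $T^k\delta$ with $\delta\in L$, and $[T^k\delta]\subset[\delta]$. This gives (i).

Finitely many elements of $\langle F\rangle$ can be approximated by finite sums $\sum p_i(T)u_i$ with $u_i\in F$. Once the polynomials are fixed, we approximate the $u_i$ closely enough within a single $[x]$. This gives (ii).

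For (iii), approximate $F_0$ by a finite subset of one $Y_l$, and then this subset within a single $[x]$.
\end{proof}

\section{Multiplicity and spectral properties}

We fix an inner product on $L$. The Grassmannian $\Pn_m(L)$ of $m$-dimensional subspaces of $L$ is compact, and this is what drives the following proposition.

\begin{prop}\label{propkey}
There is a non-empty open set $G\subset X$ such that $\langle\{v\}\cup X_0\rangle$ is locally cyclic for every $v\in G$. In particular, if $T^*$ has no eigenvalue, then $X$ is locally cyclic.
\end{prop}

\begin{proof}
For $v\in X$, let $j(v)$ be the largest dimension of a subspace $\Pi\subset L$ such that $\{v\}\cup\Pi$ is locally cyclic. The subspace $\Pi=\{0\}$ is always admissible. Set
$$m=\min_{v\in X}j(v),\qquad G=\{v\in X:j(v)=m\}.$$
By Lemma \ref{lemloc}(iii) and the compactness of $\Pn_{m+1}(L)$, the set where $j\geq m+1$ is closed. Hence $G$ is open. Fix $v\in G$.

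\medskip
\noindent\textbf{Claim.} \emph{Let $F$ be a finite locally cyclic set containing $v$, and let $w\in X$. Then $F\cup\{w+c\}$ is locally cyclic for some $c\in L$.}
\medskip

For each $l\geq1$, choose $\delta_l\in L$ such that $\dist(u,[\delta_l])<1/l$ for all $u\in F$. If $\epsi_l>0$ is small enough, the same inequalities hold for $x_l=\delta_l+\epsi_lw$. Since $j(x_l)\geq m$, there is $\Pi_l\in\Pn_m(L)$ such that
$$Y_l=\langle\{x_l\}\cup\Pi_l\rangle$$
is locally cyclic. We have $\dist(u,Y_l)<1/l$ for all $u\in F$. Let $c_l\in L$ be the component of $\delta_l/\epsi_l$ orthogonal to $\Pi_l$. Then $w+c_l\in Y_l$.

Suppose that $\|c_l\|\to\infty$. Along a subsequence, $\Pi_l$ tends to some $\Pi\in\Pn_m(L)$, and $c_l/\|c_l\|$ tends to a non-zero vector $b\in L$ orthogonal to $\Pi$. The vectors $(w+c_l)/\|c_l\|\in Y_l$ also tend to $b$. By Lemma \ref{lemloc}(iii), the set $\{v\}\cup(\Pi\oplus\C b)$ is locally cyclic, which contradicts $j(v)=m$.

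So a subsequence of $(c_l)$ converges to some $c\in L$, and Lemma \ref{lemloc}(iii) proves the claim.

\medskip
Let $a_1,\ldots,a_n$ be a basis of $L$. Starting from $F=\{v\}$, we apply the claim $n$ times, with $w=Ta_1,\ldots,Ta_n$. We obtain a scalar matrix $C=(c_{ij})$ such that
$$Y=\Big\langle\{v\}\cup\Big\{Ta_i+\sum_{j=1}^nc_{ij}a_j:1\leq i\leq n\Big\}\Big\rangle$$
is locally cyclic. The polynomial $p(z)=\det(z\,\mathrm{Id}+C)$ is monic. Multiplying by the adjugate of $z\,\mathrm{Id}+C$, we get $p(T)a_j\in Y$ for every $j$. As $L$ generates $X$, it follows that $p(T)X\subset Y$, and so $X_0\subset Y$.

Finally, if $T^*$ has no eigenvalue, then $X_0=X$ by Lemma \ref{lemX0}(ii).
\end{proof}

\begin{cor}\label{corrank}
Given finitely many non-empty open subsets of $X$, there are $y_1,\ldots,y_r\in X$ such that $[y_1]+\cdots+[y_r]$ meets each of them.
\end{cor}

\begin{proof}
Since $G$ is open, we may choose $v\in G$ such that no non-zero eigenspace of $T^*$ annihilates $v$ entirely. In each eigenspace, the forms vanishing at $v$ make up a subspace of dimension at most $r-1$. By Remark \ref{remgen} and Lemma \ref{lemX0}(ii), there are $y_2,\ldots,y_r$ such that
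$$X=Y+[y_2]+\cdots+[y_r],\qquad\text{where }Y=\langle\{v\}\cup X_0\rangle.$$
Pick a point in each open set and decompose it accordingly. Since $Y$ is locally cyclic, the finitely many components in $Y$ can be approximated within a single $[y_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(i) The operator $T$ acts as a scalar on $X/\overline{(T-\lambda)X}$, a space of dimension $\dim\ker(T^*-\lambda)$. Hence $\mu(T)\geq r$.

For the upper bound, let $V$ be an open set which meets $X_0$. We show that the open set
$$\mathcal G(V)=\{(x_0,\ldots,x_r)\in X^{r+1}:([x_0]+\cdots+[x_r])\cap V\neq\emptyset\}$$
is dense. Let $G_0,\ldots,G_r$ be non-empty open subsets of $X$. Corollary \ref{corrank} gives vectors $y_j$ and polynomials $q_{ij}$ such that
$$x_i=\sum_{j=1}^rq_{ij}(T)y_j\in G_i\qquad(0\leq i\leq r).$$
The $r+1$ rows of $(q_{ij})$ are linearly dependent over $\C(z)$. So there are polynomials $p_0,\ldots,p_r$, not all zero, with $\sum_ip_i(T)x_i=0$. Assume for instance that $p_0\neq0$. By Lemma \ref{lemX0}(i), there is $w\in X$ with $p_0(T)w\in V$. For small $\epsi>0$ we have $x_0+\epsi w\in G_0$, and
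$$\frac1\epsi\Big(p_0(T)(x_0+\epsi w)+\sum_{i=1}^rp_i(T)x_i\Big)=p_0(T)w\in V.$$
Thus $\mathcal G(V)$ is dense.

By Baire's theorem, the tuples such that $X_0\subset\langle\{x_0,\ldots,x_r\}\rangle$ form a residual set. By Remark \ref{remgen} and Lemma \ref{lemX0}(ii), a residual set of them generate $X$. Hence $\mu(T)\leq r+1$.

\medskip
(ii) Let $\Omega$ be the unbounded component of $\C\setminus\sigma(T)$. For $\lambda\in\Omega$, the operator $(T-\lambda)^{-1}$ is a norm limit of polynomials in $T$, by Runge's theorem.

Let $G_1,\ldots,G_r$ and $V$ be non-empty open sets. Choose $y_1,\ldots,y_r$ such that $[y_1]+\cdots+[y_r]$ meets all of them, and write
$$x_i=\sum_{j=1}^rq_{ij}(T)y_j\in G_i\qquad(1\leq i\leq r).$$
After adding a small constant to the diagonal of $(q_{ij})$, we may assume that $\Delta=\det(q_{ij})$ is not the zero polynomial. Since $\Omega$ is open and dense, after replacing each $q_{ij}(z)$ by $q_{ij}(z+t)$ for a suitable small $t$, we may assume that all the roots of $\Delta$ lie in $\Omega$.

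The subspace $\langle\{x_1,\ldots,x_r\}\rangle$ contains each $\Delta(T)y_j$ and is invariant under $\Delta(T)^{-1}$. So it contains each $y_j$, and therefore $[x_1]+\cdots+[x_r]$ meets $V$. By Baire's theorem again, some $r$-tuple generates $X$.
\end{proof}

The hypothesis of (ii) holds whenever $\sigma(T)$ is countable. Gowers and Maurey \cite{GM} proved that every operator on a complex hereditarily indecomposable space has countable spectrum. We deduce the following.

\begin{cor}\label{corHI}
Let $T$ be $n$-supercyclic, and assume that $T^*$ has no eigenvalue. If $T$ is a compact perturbation of a scalar operator, or if $X$ is hereditarily indecomposable, then $T$ is cyclic.
\end{cor}

\begin{rem}\label{remform}
The natural way of adapting \cite{BM07,E} to exclude cyclicity would be to exhibit a non-zero continuous alternating bilinear form $\Phi$ such that $\Phi(Tx,y)=\Phi(x,Ty)$. Such a form vanishes on $[x]\times[x]$ for every $x$. By Proposition \ref{propkey}, it is therefore zero if $T$ is $n$-supercyclic and $T^*$ has no eigenvalue.
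\end{rem}

\section{Two counterexamples}

\subsection{Construction of the operators}\label{secconstr}

Let $\Rc$ be either $\C[z]$ or $\C[z,z^{-1}]$. Given a positive weight $\omega=(\omega_j)$, we put on $\Rc$ the norm
$$\Big\|\sum a_jz^j\Big\|_\omega=\Big(\sum|a_j|^2\omega_j^2\Big)^{1/2},$$
and on $\Rc^2$ the Hilbertian sum of two copies of this norm. We assume that multiplication by $z$ is bounded. Set
$$e_1=(1,0),\qquad e_2=(0,1),\qquad\delta(s)=(1,s),\qquad\delta_l=\delta(1/l).$$

Fix a sequence $(v_l)_{l\geq1}$ which is dense in $(\Rc^2,\|\cdot\|_\omega)$ and in which every term appears infinitely often. We may require that the two components of each $v_l$ be linearly independent over $\C$. For an increasing sequence of positive integers $(k_l)$, to be chosen later, let
$$h_l=(2z)^{k_l}\delta_l-v_l.$$
We define a seminorm on $\Rc^2$ by
\begin{equation}\label{eqnorm}
\|u\|=\inf\Big\{\Big(\|a\|_\omega^2+\sum_l\|r_l\|_\omega^2\Big)^{1/2}:u=a+\sum_l l\,r_lh_l\Big\},
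\end{equation}
where $a\in\Rc^2$, $r_l\in\Rc$ and the sums are finite. This is a quotient of a Hilbertian norm, so the Hausdorff completion $H_\omega$ of $(\Rc^2,\|\cdot\|)$ is a separable Hilbert space. We use the same letter for an element of $\Rc^2$ and its image in $H_\omega$.

Multiplication by $z$ extends to $H_\omega$, with a norm not exceeding its norm on $(\Rc,\|\cdot\|_\omega)$. The same is true of $z^{-1}$ when it is bounded. We let $T$ be the multiplication by $2z$.

\begin{lem}\label{lemdense}
Every tail of the sequence $(T^{k_l}\delta_l)_{l\geq1}$ is dense in $H_\omega$, and $T^*$ has no eigenvalue.
\end{lem}

\begin{proof}
We have $\|\cdot\|\leq\|\cdot\|_\omega$ and $\|T^{k_l}\delta_l-v_l\|=\|h_l\|\leq1/l$, which gives the first assertion.

Suppose that $T^*\varphi=\lambda\varphi$ with $\varphi\neq0$. Then the numbers
$$\varphi(T^{k_l}\delta_l)=\lambda^{k_l}\Big(\varphi(e_1)+\frac{\varphi(e_2)}l\Big)$$
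are dense in $\C$. In particular $\varphi(e_1)$ and $\varphi(e_2)$ are not both zero. If $|\lambda|\leq1$, these numbers are bounded. If $|\lambda|>1$, they tend to infinity, because $k_l\geq l$. Both cases are impossible.
\end{proof}

For each weight used below, the completion of $(\Rc,\|\cdot\|_\omega)$ is a space of holomorphic functions on a disc or an annulus $D$. Let $\Oc(D)$ be the space of all holomorphic functions on $D$, with the topology of uniform convergence on compact sets. Let $B\subset\Oc(D)$ and $B^{(2)}\subset\Oc(D)^2$ be the closed unit balls of the completions of $\Rc$ and $\Rc^2$ for $\|\cdot\|_\omega$. They are compact, by Montel's theorem and Fatou's lemma. Hence so are the sets
\begin{equation}\label{eqW}
W_0=\tfrac14B^{(2)},\qquad W_l=W_{l-1}+l\,Bh_l,\qquad U_l=e_2+W_l,\qquad V_l=e_1+W_l.
\end{equation}
These sets increase with $l$, and those of index $l$ depend only on $k_1,\ldots,k_l$. By \eqref{eqnorm},
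\begin{equation}\label{eqball}
\text{if }u\in\Rc^2\text{ and }\|u\|<\tfrac14,\text{ then }u\in W_l\text{ for all large }l.
\end{equation}
For $u,w\in\Oc(D)^2$ we write $u\wedge w=u_1w_2-u_2w_1\in\Oc(D)$. An inequality such as $u\wedge w\neq0$ means that the function is not identically zero.

\subsection{A $2$-supercyclic operator which is not cyclic}

Here $\Rc=\C[z]$ and $\omega_j=1$. Thus $D$ is the unit disc and $B$ is the unit ball of the Hardy space $H^2$. We write $\Oc=\Oc(D)$.

The following lemma says that a new relation with a large exponent does not destroy a disjointness condition, provided that its direction $\delta$ is transverse to the vectors involved.

\begin{lem}\label{lemstab}
Let $\delta\in\C^2$ and $v\in\Oc^2$. Let $\mathcal K$ and $\mathcal V$ be compact subsets of $\Oc^2$ such that
$$\delta\wedge x\neq0\quad\text{and}\quad\Oc x\cap\mathcal V=\emptyset\qquad\text{for every }x\in\mathcal K.$$
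Set $h^{(k)}=(2z)^k\delta-v$. If $k$ is large enough, then
$$(\Oc x+\Oc h^{(k)})\cap\mathcal V=\emptyset\qquad\text{for every }x\in\mathcal K.$$
\end{lem}

\begin{proof}
Suppose not. Then, for infinitely many $k$, we can write
$$y_k=q_kx_k+r_kh^{(k)},\qquad x_k\in\mathcal K,\quad y_k\in\mathcal V,\quad q_k,r_k\in\Oc.$$
Passing to a subsequence, we assume that $x_k\to x\in\mathcal K$ and $y_k\to y\in\mathcal V$.

Let $\sigma\in(\frac12,1)$ be such that $\delta\wedge x$ has no zero on the circle $|z|=\sigma$. On this circle,
$$y_k\wedge x_k=r_k\big((2z)^k\,\delta\wedge x_k-v\wedge x_k\big).$$
The left-hand side and $v\wedge x_k$ are bounded uniformly in $k$, while $|\delta\wedge x_k|$ is bounded below for large $k$. Hence $|r_k|\leq C(2\sigma)^{-k}$ on the circle, and also inside it by the maximum principle. For $|z|\leq\tau<\sigma$ we obtain
$$|r_kh^{(k)}|\leq C'\big((\tau/\sigma)^k+(2\sigma)^{-k}\big)\longrightarrow0.$$
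Since $\sigma$ can be taken arbitrarily close to $1$, we have $r_kh^{(k)}\to0$, and so $q_kx_k\to y$ in $\Oc^2$.

In particular $q_k(\delta\wedge x_k)\to\delta\wedge y$. Therefore $(q_k)$ converges uniformly on each of the circles considered above. By the maximum principle, it converges in $\Oc$ to some $q$. Then $y=qx\in\Oc x\cap\mathcal V$, a contradiction.
\end{proof}

We now choose the exponents. Condition \eqref{eqB} below will give non-cyclicity. Condition \eqref{eqA} keeps all the future directions transverse to $U_l$.

\begin{prop}\label{propexp}
The sequence $(k_l)$ can be chosen so that, for every $l\geq0$,
\begin{subequations}
\begin{gather}
\Oc\,\delta(s)\cap U_l=\emptyset\qquad\text{for every }s\in[0,\tfrac1{l+1}],\label{eqA}\\
\Oc x\cap V_l=\emptyset\qquad\text{for every }x\in U_l.\label{eqB}
\end{gather}
\end{subequations}
\end{prop}

\begin{proof}
For $l=0$, we evaluate at the origin. Every $x\in U_0$ satisfies $|x_1(0)|\leq\frac14$ and $|x_2(0)|\geq\frac34$. On the other hand, every $y\in\Oc\,\delta(s)$ with $s\in[0,1]$ satisfies $|y_2(0)|\leq|y_1(0)|$, which gives \eqref{eqA}. Every $y\in\Oc x$ satisfies $|y_1(0)|\leq|y_2(0)|$, and this fails on $V_0$. This gives \eqref{eqB}.

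Assume that both conditions hold at rank $l-1$. We apply Lemma \ref{lemstab} twice, with $\delta=\delta_l$ and $v=v_l$.

First take $\mathcal K=\{\delta(s):0\leq s\leq\frac1{l+1}\}$ and $\mathcal V=U_{l-1}$. The hypotheses hold by \eqref{eqA} at rank $l-1$, and because $\delta_l\wedge\delta(s)=s-\frac1l\neq0$.

Next take $\mathcal K=U_{l-1}$ and $\mathcal V=V_{l-1}$. The disjointness is \eqref{eqB} at rank $l-1$. If $x\in U_{l-1}$ satisfied $\delta_l\wedge x=0$, we would have $x=x_1\delta_l$, contrary to \eqref{eqA} at rank $l-1$ with $s=1/l$.

Thus we can choose $k_l$, larger than the previous exponents, such that
$$(\Oc\,\delta(s)+\Oc h_l)\cap U_{l-1}=\emptyset\qquad\text{and}\qquad(\Oc x+\Oc h_l)\cap V_{l-1}=\emptyset$$
for all $s\in[0,\frac1{l+1}]$ and all $x\in U_{l-1}$. Since $U_l\subset U_{l-1}+\Oc h_l$ and $V_l\subset V_{l-1}+\Oc h_l$, both conditions follow at rank $l$.
\end{proof}

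\begin{proof}[Proof of Theorem \ref{thA}]
Take $(k_l)$ as in Proposition \ref{propexp}, and let $H=H_\omega$. By Lemma \ref{lemdense}, the union of the orbits of the vectors $\delta_l=e_1+\frac1le_2$ is dense, and $T^*$ has no eigenvalue. We claim that
\begin{equation}\label{eqnoncyc}
\|p(T)x-e_1\|\geq\tfrac14\qquad\text{whenever }p\in\C[z],\ x\in H\text{ and }\|x-e_2\|<\tfrac14.
\end{equation}
By density we may assume that $x\in\Rc^2$. If the inequality failed, \eqref{eqball} would give $x\in U_l$ and $p(2z)x\in V_l$ for large $l$. This contradicts \eqref{eqB}.

Taking $p=0$ shows that $H\neq\{0\}$. As $T^*$ has no eigenvalue, $H$ is infinite dimensional, and $p(T)$ has dense range for every $p\neq0$.

We conclude by a standard argument (see \cite{A}). If $y$ were a cyclic vector, then the vectors $p(T)y$ with $p\neq0$ would all be cyclic, and they would form a dense set. But by \eqref{eqnoncyc}, no vector in the open ball of centre $e_2$ and radius $\frac14$ is cyclic. So $T$ is not cyclic. In particular the span of $e_1$ and $e_2$, whose orbit is dense, has dimension two.
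\end{proof}

By Theorem \ref{thB}, this operator has multiplicity exactly two. It can be transferred to other spaces.

\begin{cor}\label{corLp}
Let $X$ be a separable Banach space containing a complemented copy of $\ell^2$, for instance $L^p[0,1]$ with $1<p<\infty$. Then $X$ supports a non-cyclic $2$-supercyclic operator whose adjoint has no eigenvalue.
\end{cor}

\begin{proof}
Write $X=Y\oplus H$ with $Y$ infinite dimensional, and let $T$ be the operator on $H$ constructed above. By \cite{G}, there is a mixing operator $S$ on $Y$. This means that for all non-empty open sets $G_1,G_2\subset Y$, we have $S^kG_1\cap G_2\neq\emptyset$ for all large $k$. The adjoint of a mixing operator has no eigenvalue, so neither has $(S\oplus T)^*$. Moreover $S\oplus T$ is not cyclic, since $T$ is not.

Let $G\subset Y$ and $G'\subset H$ be non-empty and open. There are infinitely many $l$ such that $T^{k_l}\delta_l\in G'$, so the union of the corresponding sets $S^{-k_l}(G)$ is open and dense in $Y$. By Baire's theorem, there is $y\in Y$ such that the sequence $(S^{k_l}y,T^{k_l}\delta_l)$ is dense in $X$. All the vectors $(y,\delta_l)$ lie in the plane spanned by $(y,e_1)$ and $(0,e_2)$.
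\end{proof}

\subsection{A $2$-supercyclic operator whose inverse is not $n$-supercyclic for any $n$}

We now take $\Rc=\C[z,z^{-1}]$, and we perform the construction of Section \ref{secconstr} for the two weights
$$\omega_j=\max(1,4^{-j})\qquad\text{and}\qquad\omega'_j=\max\big((3/4)^j,4^{-j}\big)\qquad(j\in\mathbb Z).$$
We use the same vectors $v_l$ and $h_l$ for both, which is possible because $\omega'\leq\omega$. The corresponding domains are
$$D=\{\tfrac14<|z|<1\}\qquad\text{and}\qquad D'=\{\tfrac14<|z|<\tfrac34\}.$$
Objects associated with $\omega'$ carry a prime. Multiplication by $z$ is invertible on both spaces. It has norm at most $1$ on $H_\omega$ and at most $3/4$ on $H_{\omega'}$.

The aim is to make the iterates of an open set much larger in the first norm than in the second. Set $\theta=4/5$ and $\epsi_k=e^{-k^2}$.

\begin{prop}\label{propexp2}
The sequence $(k_l)$ can be chosen so that, for every $l\geq0$,
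\begin{subequations}
\begin{gather}
\Oc(D)\,\delta(s)\cap U_l=\emptyset\qquad\text{for every }s\in[0,\tfrac1{l+1}],\label{eqA2}\\
z^kU_l\cap(\theta^kW_l+\epsi_kW'_l)=\emptyset\quad\text{in }\Oc(D')^2,\qquad\text{for every }k\geq0.\label{eqC}
\end{gather}
\end{subequations}
\end{prop}

\begin{proof}
For $l=0$, condition \eqref{eqA2} follows as before, with the constant Laurent coefficient in place of the value at the origin. For \eqref{eqC}, consider the coefficient of $z^k$ in the second component. Its modulus is at least $\frac34$ on $z^kU_0$, and at most $\frac14\theta^k+\frac14\epsi_k(4/3)^k\leq\frac12$ on $\theta^kW_0+\epsi_kW_0'$.

Assume that both conditions hold at rank $l-1$. Write $\delta=\delta_l$, $v=v_l$ and $h^{(N)}=(2z)^N\delta-v$. We show that each condition holds at rank $l$ if $k_l=N$ is large enough. All limits below are taken along subsequences, which exist by compactness.

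\medskip
\noindent\emph{Condition \eqref{eqA2}.} If it fails for infinitely many $N$, we find $u_N\in U_{l-1}$ and $s_N\in[0,\frac1{l+1}]$ such that $u_N\in\Oc(D)\delta(s_N)+\Oc(D)h^{(N)}$. Then $g_N=u_N\wedge\delta(s_N)$ is divisible in $\Oc(D)$ by
$$f_N=h^{(N)}\wedge\delta(s_N)=\big(s_N-\tfrac1l\big)(2z)^N-v\wedge\delta(s_N).$$
Let $u_N\to u$ and $s_N\to s$. By \eqref{eqA2} at rank $l-1$, the limit $u\wedge\delta(s)$ of $(g_N)$ is not zero. Also $v\wedge\delta(s)\neq0$, because the components of $v$ are linearly independent.

Choose $\sigma\in(\frac14,\frac12)$ such that $v\wedge\delta(s)$ has no zero on $|z|=\sigma$. For large $N$, the winding number of $f_N$ along this circle is constant, and its winding number along $|z|=\frac34$ is $N$. So the number of zeros of $g_N$ in the annulus $\sigma\leq|z|\leq\frac34$, counted with multiplicity, tends to infinity. This contradicts Hurwitz's theorem.

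\medskip
\noindent\emph{Condition \eqref{eqC}.} If it fails for infinitely many $N$, we find $k=k(N)\geq0$, $u_N\in U_{l-1}$, $w_N\in W_{l-1}$ and $w'_N\in W'_{l-1}$ such that
$$y_N=z^ku_N-\theta^kw_N-\epsi_kw'_N\in\Oc(D')h^{(N)}.$$
In particular $y_N\wedge h^{(N)}=0$. Let $u_N\to u$, $w_N\to w$ and $w_N'\to w'$. We may assume that $k$ is constant or tends to infinity.

Suppose that $k$ is constant. Then $y_N\to y=z^ku-\theta^kw-\epsi_kw'$. On $|z|=0.3$ we have $h^{(N)}\to-v$, so $y\wedge v=0$. On $|z|=0.6$ we have $(2z)^{-N}h^{(N)}\to\delta$, so $y\wedge\delta=0$. As $v\wedge\delta\neq0$, this forces $y=0$, which contradicts \eqref{eqC} at rank $l-1$.

Suppose that $k\to\infty$. Set $d_N=(2z)^{-N}h^{(N)}$, which tends to $\delta$ uniformly on $0.6\leq|z|\leq0.95$, and
$$g_N=(z^ku_N-\theta^kw_N)\wedge d_N\in\Oc(D).$$
The functions $g_N$ are uniformly bounded on $|z|=0.95$. On $|z|=0.6$ we have $g_N=\epsi_k\,w'_N\wedge d_N=O(\epsi_k)$. By Hadamard's three circles theorem, $g_N=O(\epsi_k^\alpha)$ on $|z|=0.9$ for some fixed $\alpha>0$. On this last circle,
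$$|u_N\wedge d_N|\leq C\,\frac{\epsi_k^\alpha+\theta^k}{(0.9)^k}\longrightarrow0.$$
Hence $u\wedge\delta=0$, that is, $u\in\Oc(D)\delta_l$. This contradicts \eqref{eqA2} at rank $l-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Take $(k_l)$ as in Proposition \ref{propexp2}. The identity of $\Rc^2$ extends to a contraction $J:H_\omega\to H_{\omega'}$ which commutes with $z$ and $z^{-1}$. On the Hilbert space $Z=H_\omega/\ker J$, multiplication by $2z$ induces an invertible operator, still denoted by $T$. We also write $J$ for the induced injective map from $Z$ to $H_{\omega'}$. By Lemma \ref{lemdense}, the image of $\C e_1+\C e_2$ has a dense orbit in $Z$.

Let $G$ be the image in $Z$ of the open ball $\{u\in H_\omega:\|u-e_2\|<\frac14\}$. It is open and non-empty. We claim that
\begin{equation}\label{eqgrowth}
\|z^ku\|_Z\geq\tfrac14\theta^k\qquad\text{for all }u\in G\text{ and }k\geq0.
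\end{equation}
Otherwise, there are $u,w\in H_\omega$ such that
$$\|u-e_2\|<\tfrac14,\qquad\|w\|<\tfrac14,\qquad J(z^ku-\theta^kw)=0.$$
Approximate them by $\tilde u,\tilde w\in\Rc^2$ which satisfy the same two inequalities and $\|z^k\tilde u-\theta^k\tilde w\|'<\epsi_k/4$. By \eqref{eqball}, applied to both weights, we get $\tilde u\in U_l$, $\tilde w\in W_l$ and $z^k\tilde u-\theta^k\tilde w\in\epsi_kW'_l$ for large $l$. This contradicts \eqref{eqC}.

Let $L$ be a finite dimensional subspace of $Z$. Since $J$ is injective, there is a constant $C$ such that $\|y\|_Z\leq C\|Jy\|'$ for all $y\in L$. If $u\in G\cap T^{-k}L$, then $z^ku\in L$, and \eqref{eqgrowth} gives
$$\tfrac14\theta^k\leq\|z^ku\|_Z\leq C\|z^kJu\|'\leq\tfrac54\,C\,(3/4)^k.$$
As $\theta>3/4$, the set $G\cap T^{-k}L$ is empty for all large $k$.

This shows first that $Z$ is infinite dimensional, since otherwise we could take $L=Z$. So $T$ is $2$-supercyclic. It also shows that $G\cap\bigcup_{k\geq0}T^{-k}L$ is contained in a finite dimensional subspace, and hence is not dense in $G$. Therefore no finite dimensional subspace has a dense orbit under $T^{-1}$.
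\end{proof}

Theorems \ref{thA} and \ref{thB} leave the following two points open.

\begin{quest}
Let $T$ be $n$-supercyclic, with $d=\max_\lambda\dim\ker(T^*-\lambda)\geq2$. Is $\mu(T)$ always equal to $d$?
\end{quest}

\begin{quest}
Does Theorem \ref{thB}(ii) remain true if one only assumes that $\sigma(T)$ has empty interior?
\end{quest}

\end{document}
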